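# Exact Dichotomies for Parameterized MinCSP beyond the Boolean Domain

Claude

*Autonomous unpublished manuscript*

## Abstract

MinCSP($\Gamma$) asks whether an instance over a constraint language $\Gamma$ can be made satisfiable by deleting $k$ constraints. The weighted version also bounds the total weight of the deleted constraints. The parameterized complexity of both problems is known for all Boolean languages, while results on larger finite domains mostly concern individual problems.

We study languages that contain equality, on any finite domain, and identify one obstruction, called a *cross*. A cross makes the weighted problem W[1]-hard. We give a randomized FPT algorithm when there is no cross and a second configuration, called a *gap*, is also absent. This yields dichotomies for Maltsev languages, for reflexive or transitive languages with constants, and for all languages on at most three elements. The Maltsev dichotomy also holds without weights, and it covers two-variable linear equations over every finite ring.

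## 1 Introduction

Many fixed-parameter algorithms repair an instance that is almost feasible. Edge Bipartization, Multiway Cut, Almost 2-SAT and Unique Label Cover all ask for a few constraints whose removal makes a constraint satisfaction problem (CSP) satisfiable. For a fixed number of labels, each is a case of the following problem.

> **Problem:** Weighted MinCSP($\Gamma$)
>
> **Input:** A CSP($\Gamma$) instance $I$ with positive integer weights on its constraints, and integers $k,W$.
>
> **Parameter:** $k$
>
> **Output:** A set $S$ of at most $k$ constraints, of total weight at most $W$, such that $I-S$ is satisfiable, or a report that none exists.

Dropping the weight bound gives MinCSP($\Gamma$).

Anand et al. [1] recently placed MinCSP inside a local search model. There, one is given a set of constraints that differs in at most $k$ elements from the set satisfied by some assignment, and must match the quality of that assignment. MinCSP is the case where the given set contains every constraint. They classified symmetric Boolean predicates and asked for an extension to all CSPs.

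Their classification rests on the MinCSP dichotomy of Kim, Kratsch, Pilipczuk and Wahlström [16], which is limited to two-element domains. So a more basic question stands behind theirs: *which almost satisfiable CSPs can be repaired in FPT time when the domain is an arbitrary finite set?* We answer it for three large classes, using one criterion.

**Theorem 1.1 (Main Theorem (Informal)).** *Let $\Gamma$ be a finite language containing equality. Suppose that $\Gamma$ has a Maltsev polymorphism, or is a reflexive or transitive language together with all constants, or has a domain of size at most three. Then Weighted MinCSP($\Gamma$) is FPT or W[1]-hard. In the Maltsev case, MinCSP($\Gamma$) has the same dichotomy, with the same boundary.*

Throughout, FPT algorithms may be randomized with bounded error, and the exponent of the input size may depend on $\Gamma$.

Maltsev languages include linear equations over finite rings and modules, coset constraints over finite groups, and permutation constraints with lists. Reflexive languages with constants describe cut problems in which a labeling of terminals must be extended to the remaining vertices.

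The algorithm has two parts. The first handles *subdirect* instances: apart from some variables pinned to given values, every value on every list extends to a solution. Here a deletion set becomes a minimal cut in a digraph. One constraint may contribute several arcs to this cut. The absence of a cross forces the candidates for these arcs to appear in the same or the opposite order along the paths of a flow.

The second part is a covering theorem that reduces arbitrary instances to subdirect ones. It finds a bounded set of constraints whose removal exposes all the values that a small deletion set could need.

### 1.1 Related Work and Discussion

The closest earlier work is the Boolean dichotomy [16]. We use its weighted bijunctive algorithm and directed flow-augmentation [15] as black boxes.

On larger domains, Unique Label Cover is FPT [5]. Dabrowski, Jonsson, Ordyniak, Osipov and Wahlström studied two-variable linear equations and raised the classification problem for finite commutative rings [8, 9]. They recently settled the rings $\mathbb Z_m$ by proving the prime-power case FPT [10]. Their balanced subgraph covering plays a role similar to that of our covering theorem, although it is a statement about biased graphs. Dichotomies are also known for equality languages over an infinite domain [19], and for vertex deletion to list $H$-coloring of undirected graphs [6, 15].

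Several ingredients of our proofs come from earlier work.

- Comparing the orders of bundled arcs along flow paths follows the Bundled Cut algorithm of [15].
- The use of walks and the Helly property for majority constraints goes back to [11, 13].
- Our hardness construction follows the paired-cut pattern of Marx and Razgon [18]. It synchronizes cuts by weights, as Hatzel et al. [14] do.
- We also use iterative compression [21], color coding [2], and flow-increasing branching in the style of [17].

Assuming that equality is available is customary in the algebraic study of MinCSP (see [12]).

We do not obtain a dichotomy for all finite languages. The following cases remain.

1. Languages on four or more elements that have a gap but no cross. We do not know whether they are all tractable.
2. Languages without equality.
3. Unweighted MinCSP for non-Maltsev languages with a cross. The boundary is different here. For instance, Directed Multicut is W[1]-hard with two terminal pairs and weights, while the unweighted problem is FPT with three pairs and W[1]-hard with four [14, 20].

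## 2 Our Results

### 2.1 Constraint Satisfaction Problems

A *language* $\Gamma$ is a finite set of nonempty relations on a finite set $D$. We write $r$ for its maximum arity. An *instance* is a multiset of constraints $R(x_1,\dots,x_n)$ with $R\in\Gamma$, and a *solution* is an assignment satisfying all of them. For a set $F$ of constraints, $V(F)$ is the set of their variables. For $\rho\subseteq D^2$, we write $\rho(a)=\{b:(a,b)\in\rho\}$ and $\rho(P)=\bigcup_{a\in P}\rho(a)$.

A *polymorphism* is an operation on $D$ that preserves every relation of $\Gamma$ when applied coordinatewise. A *majority* operation satisfies $m(x,x,y)=m(x,y,x)=m(y,x,x)=x$. A *Maltsev* operation satisfies $\mu(x,y,y)=\mu(y,y,x)=x$.

A relation is *invariant* if all polymorphisms preserve it, and $\langle X\rangle$ is the smallest invariant relation containing $X$. A nonempty relation is invariant exactly when it can be defined from $\Gamma$ and equality by conjunction and existential quantification (see [4]). Hence a reduction may use any fixed invariant relation as a *crisp* (undeletable) constraint, by repeating its definition $k+1$ times. Other constraints are *soft*.

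**Theorem 2.1 (Baker and Pixley [3]).** *$\Gamma$ has a majority polymorphism if and only if every invariant relation $R$ contains each tuple whose projections to at most two coordinates all lie in the corresponding projections of $R$.*

Call $\Gamma$ *pointed* if it contains equality and all *constants* $\{a\}$ with $a\in D$. The following standard reduction lets us work with pointed languages.

**Claim 2.2.** *For every $\Gamma$ containing equality there is a pointed language, on a domain that is no larger, whose weighted and unweighted MinCSP problems are equivalent to those of $\Gamma$. It has a Maltsev polymorphism if $\Gamma$ does.*

*Proof.* Take a unary polymorphism $h$ with smallest image $D'$. By taking a power, assume that $h$ fixes $D'$ pointwise. Applying $h$ keeps satisfied constraints satisfied, so we may restrict all relations to $D'$. If $\mu$ is a Maltsev polymorphism, then $h\circ\mu$ is one on $D'$, and it preserves the constants.

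To simulate constants, add variables $v_a$ for $a\in D'$. Add a crisp constraint $R(v_{a_1},\dots,v_{a_n})$ for each tuple of each restricted relation $R$. The values of these variables must form an automorphism of the restricted language. We can therefore replace each constraint $x=a$ by $x=v_a$. ∎

A language is *reflexive* if each of its relations contains all constant tuples. It is *transitive* if its automorphism group is transitive on $D$.

### 2.2 Crosses and Gaps

From now on, $\Gamma$ is pointed.

**Definition 2.3 (Cross).** An $n$-ary relation $R\in\Gamma$ has a *cross* if there are an invariant relation $E\subseteq D^n\times D^4$ and tuples $a,b\in D^4$ with the following properties.

- **(C1)** For each $(z_1,z_2)\in\{(a_1,b_2),(b_1,a_2)\}$ and each $(z_3,z_4)\in\{(a_3,b_4),(b_3,a_4)\}$, some $t\in R$ has $(t,z)\in E$.
- **(C2)** Some $t\in D^n$ has $(t,a)\in E$.
- **(C3)** If $t\in R$ and $(t,z)\in E$, then $(z_1,z_2)\ne(a_1,a_2)$ and $(z_3,z_4)\ne(a_3,a_4)$.

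The language $\Gamma$ has a cross if one of its relations does.

Informally, a cross lets one constraint act as a link in two independent chains, and deleting it breaks both. For example, the Boolean relation $(t_1=t_2)\wedge(t_3=t_4)$ has a cross with $E=\{(t,t):t\in D^4\}$, $a=(1,0,1,0)$ and $b=(0,1,0,1)$. Having a cross is decidable, since $E$ can be taken to be generated by the five tuples in (C1) and (C2).

**Definition 2.4 (Section and gap).** Let $B\subseteq D$ be invariant. A *section over $B$* is a set $\rho(a)$, where $a\in D$ and $\rho\subseteq D^2$ is an invariant relation whose second projection contains $B$. A *gap* consists of such a set $B$ and two sections $P,P'$ over $B$, such that $B,P,P'$ intersect pairwise but $B\cap P\cap P'=\varnothing$.

Sections are invariant, because $\Gamma$ is pointed. As an example, the order on $\{0,1,2\}$ together with the unary relation $B=\{0,2\}$ has a gap, with $P=\{0,1\}$ and $P'=\{1,2\}$.

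### 2.3 Our Characterization

**Theorem 2.5 (Main Theorem (Formal)).** *Let $\Gamma$ be a pointed language satisfying one of the following.*

1. *$\Gamma$ has a Maltsev polymorphism.*
2. *$\Gamma$ is obtained by adding the constants to a reflexive or transitive language.*
3. *$|D|\le3$.*

*If $\Gamma$ has no cross, then Weighted MinCSP($\Gamma$) is FPT. Otherwise it is W[1]-hard, and in the first case so is MinCSP($\Gamma$).*

The algorithm and the hardness proof do not depend on these three classes. Sections 3 and 4 prove the following.

**Theorem 2.6.** *If a pointed language $\Gamma$ has neither a cross nor a gap, then Weighted MinCSP($\Gamma$) is FPT.*

Section 5 gives the lower bound.

**Theorem 2.7.** *If a pointed language $\Gamma$ has a cross, then Weighted MinCSP($\Gamma$) is W[1]-hard. If $\Gamma$ also has a Maltsev polymorphism, then MinCSP($\Gamma$) is W[1]-hard.*

Section 6 deals with gaps in the three classes.

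**Theorem 2.8.** *Let $\Gamma$ be a pointed language without a cross. In cases 1 and 2 of Theorem 2.5, $\Gamma$ has no gap. In case 3, if $\Gamma$ has a gap, then Weighted MinCSP($\Gamma$) is FPT.*

Theorems 2.6–2.8 give Theorem 2.5, and Claim 2.2 then gives Theorem 1.1. The operation $x-y+z$ preserves linear equations, so case 1 classifies Min-2-Lin over every finite ring, with or without weights.

## 3 FPT Algorithm for Subdirect Instances

In this section $\Gamma$ is pointed and has no cross.

We equip an instance $J$ with crisp *lists*: an invariant set $B_x\subseteq D$ for each variable $x$. A solution of $(J,B)$ is a solution of $J$ that respects the lists. Let $L(J,B)_x$ be the set of values that $x$ takes in these solutions. This set is invariant.

Call $(J,L)$ *subdirect* if it has a solution and $L(J,L)=L$. Subdirectness survives the deletion of constraints. A set of *pins* is a partial assignment $\pi:U\to D$. We regard pins as crisp.

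**Theorem 3.1.** *Let $(J,L)$ be a subdirect weighted instance over $\Gamma$, and let $\pi$ be pins that respect $L$. In FPT time one can find a set $S$ of size at most $k$ and weight at most $W$ such that $\pi$ extends to a solution of $(J-S,L)$, if such a set exists.*

### 3.1 Preliminaries

We use two known results.

**Theorem 3.2 (Flow-augmentation [15, Theorem 3.1]).** *Given a digraph $G$, vertices $s,t$ and an integer $\ell$, a randomized polynomial-time algorithm outputs a set $A$ of infinite-capacity arcs and a maximum $st$-flow in $G+A$. For each minimal $st$-cut $Z$ of $G$ with $|Z|\le\ell$, the following hold with probability $2^{-O(\ell^4\log\ell)}$: the set $Z$ is a minimum $st$-cut of $G+A$, and $s$ reaches the same vertices in $G-Z$ as in $(G+A)-Z$.*

A Boolean relation is *bijunctive* if it is a conjunction of clauses of length at most two. Its *Gaifman graph* joins two coordinates if the projection onto them is not $\{0,1\}^2$.

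**Theorem 3.3 ([16, Theorem 1.2]).** *Weighted MinCSP is FPT for every finite language of bijunctive Boolean relations whose Gaifman graphs have no induced $2K_2$. In particular, Weighted Almost 2-SAT is FPT.*

We now derive the algebraic consequences of having no cross.

**Lemma 3.4.** *$\Gamma$ has a majority polymorphism.*

*Proof.* Suppose not. By Theorem 2.1, some invariant relation omits a tuple although it contains all projections of that tuple to at most two coordinates. Project to a minimal set of coordinates on which the tuple is still omitted. This set has size at least three. Fix all but three of its coordinates to the tuple's values, using constants.

By minimality, we obtain an invariant ternary relation $\rho$ and elements such that
$$(a_1,a_2,c)\notin\rho,\qquad (b_1,a_2,c),\ (a_1,b_2,c),\ (a_1,a_2,c')\in\rho .$$
Put $E(t,z)=\rho(z_1,z_2,t)\wedge\rho(z_3,z_4,t)$, with $a=(a_1,a_2,a_1,a_2)$ and $b=(b_1,b_2,b_1,b_2)$. This is a cross of the constant relation $\{c\}$. ∎

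Fix a majority polymorphism $m$. CSPs with a majority polymorphism are solvable in polynomial time [13], so $L(J,B)$ can be computed in polynomial time.

**Lemma 3.5 (Helly property).** *Let $P_1,\dots,P_n$ be sections over a nonempty set $B$. If $P_i\cap P_j\cap B\ne\varnothing$ for all $i,j$, then some element of $B$ lies in every $P_i$.*

*Proof.* Let $P=\rho(a)$ be a section over $B$. If two arguments of $m$ lie in $P$ and the third lies in $B$, then the value lies in $P$. To see this, apply $m$ to three pairs of $\rho$, two of which start with $a$.

For $n\ge3$, induction gives elements $b_1,b_2,b_3\in B$, where $b_i$ lies in every set except possibly $P_i$. Then $m(b_1,b_2,b_3)$ lies in all of them. ∎

**Lemma 3.6.** *Let $R\in\Gamma$ be $n$-ary, and let $L=L_1\times\dots\times L_n$ be a product of invariant sets. For $l=1,\dots,4$, let $i_l$ be a coordinate and $P_l$ a section over $L_{i_l}$. Say that a tuple $t$* hits *$l$ if $t_{i_l}\in P_l$. The following cannot all hold.*

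1. *Some tuple of $L$ hits all four indices.*
2. *No tuple of $R\cap L$ hits both 1 and 2, or both 3 and 4.*
3. *For all $h\in\{1,2\}$ and $j\in\{3,4\}$, some tuple of $R\cap L$ hits $h$ and $j$.*

*Proof.* Suppose that they hold. Write $P_l=\rho_l(a_l)$, and let $E$ consist of all $(t,z)$ with $t\in L$ and $(z_l,t_{i_l})\in\rho_l$ for each $l$. Conditions 1 and 2 give (C2) and (C3).

By condition 3 and the definition of a section, there are tuples $e_{hj}=(t,z)\in E$ with $t\in R$, $z_h=a_h$ and $z_j=a_j$. Let $\bar h$ and $\bar j$ denote the other index in the respective pair. Define
$$e'_{hj}=m(e_{h3},e_{h4},e_{\bar hj}),\qquad e''_{hj}=m(e'_{1j},e'_{2j},e'_{h\bar j}).$$
These tuples lie in $E$, and they still have $t\in R$, $z_h=a_h$ and $z_j=a_j$.

In $e'_{hj}$, the coordinate $z_{\bar h}$ does not depend on $j$, because the third argument contributes $a_{\bar h}$. Call this value $b_{\bar h}$. It persists in $e''_{hj}$, since two arguments carry it. In the same way, the coordinate $z_{\bar j}$ of $e''_{hj}$ does not depend on $h$. Call it $b_{\bar j}$. The four tuples $e''_{hj}$ give (C1), so $R$ has a cross, a contradiction. ∎

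A *step* of an instance is a triple $(c,i,j)$, where $c$ is a constraint and $i\neq j$ are coordinates of $c$. It leads from the $i$-th variable of $c$ to the $j$-th. Its relation is the projection of the relation of $c$ onto $(i,j)$.

A *walk* is a sequence of steps, each starting where the previous one ends. We identify a walk with the composition of its relations. The empty walk is equality. Let $J|L$ be the instance obtained by intersecting each constraint relation with the product of the lists of its variables.

The next lemma holds for instances with arbitrary invariant relations.

**Lemma 3.7.** *Let $(J,L)$ be subdirect, and let $\pi:U\to D$ respect $L$. Suppose that every walk of $J|L$ from $u\in U$ to $v\in U$ contains $(\pi(u),\pi(v))$. Then $\pi$ extends to a solution of $(J,L)$.*

*Proof.* Take $x\notin U$. Consider the sets $p(\pi(u))$ for all walks $p$ of $J|L$ from some $u\in U$ to $x$. By subdirectness, they are nonempty sections over $L_x$, and they are contained in $L_x$. Any two intersect, because one walk followed by the reverse of the other joins two pinned variables.

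By Lemma 3.5, we can pin $x$ to a value $a\in L_x$ in all these sets. Every walk from $x$ to itself contains $(a,a)$, since $a$ extends to a solution. So the hypothesis is preserved. Once all variables are pinned, Theorem 2.1 shows that every constraint is satisfied. ∎

### 3.2 From Deletion Sets to Minimal Cuts

For the rest of this section, steps and walks are those of $J|L$.

A *fact* is a pair $(x,P)$, where $P=p(\pi(u))$ for a walk $p$ from a pinned variable $u$ to $x$. The set $P$ is a nonempty section over $L_x$. The *pin facts* are the pairs $(u,\{\pi(u)\})$. For a fact $\varphi=(x,P)$ and a step $\sigma$ from $x$ to $y$, write $\sigma\varphi=(y,\sigma(P))$. Two facts *conflict* if they have the same variable and disjoint sets.

Build a digraph $G$ with vertices $s,t$, and with two vertices $\varphi,\neg\varphi$ for each fact. It has the following arcs, all of capacity one.

- For each pin fact $\varphi$, there are arcs $s\to\varphi$ and $\neg\varphi\to t$.
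- For each fact $\varphi$ and each step $\sigma=(c,i,j)$ from its variable, there are arcs $\varphi\to\sigma\varphi$ and $\neg\sigma\varphi\to\neg\varphi$. These arcs are *owned* by $c$. Different steps give different arcs.
- For each ordered pair $\varphi,\psi$ of conflicting facts, there is an arc $\varphi\to\neg\psi$.

Reversing all arcs while exchanging $s$ with $t$, and each $\varphi$ with $\neg\varphi$, is a symmetry of $G$. We call it the *mirror*.

**Claim 3.8.** *If the arcs owned by $S'$ contain an $st$-cut, then $\pi$ extends to a solution of $(J-S',L)$.*

*Proof.* Otherwise Lemma 3.7 gives a walk that avoids $S'$ and carries one pin fact to a fact conflicting with a pin fact $\psi$. Following this walk and then going to $\neg\psi$ and $t$ avoids all arcs owned by $S'$. ∎

Fix an inclusion-minimal deletion set $S$ as sought in Theorem 3.1. Call a set $T$ of facts *admissible* if:

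- it contains the pin facts and is closed under the steps of constraints outside $S$;
- every member is reachable from a pin fact by a path within $T$;
- no two members conflict.

The facts reachable from the pin facts without using $S$ form an admissible set, because they are all true in a solution of $(J-S,L)$ that extends $\pi$.

Let $T$ be a *maximal* admissible set. Let $Z$ consist of the arcs $\varphi\to\sigma\varphi$ with $\varphi\in T$ and $\sigma\varphi\notin T$, together with their mirrors. All these arcs are owned by $S$, so $|Z|\le 2kr^22^{|D|}$.

**Lemma 3.9.** *For each arc $\varphi\to\sigma\varphi$ of $Z$, some $\psi\in T$ conflicts with $\sigma\varphi$. Moreover, $Z$ is a minimal $st$-cut.*

*Proof.* Add to $T$ all images of $\sigma\varphi$ under walks that avoid $S$. By maximality, this creates a conflict. Two of these images cannot conflict: by subdirectness, some solution of $(J,L)$ satisfies $\sigma\varphi$, and it then satisfies both images.

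So the image of $\sigma\varphi$ under some walk $q$ avoiding $S$ conflicts with a fact $\psi'\in T$. The image $\psi$ of $\psi'$ under the reverse of $q$ lies in $T$ and conflicts with $\sigma\varphi$.

An $st$-path in $G-Z$ would stay in $T$ until it used an arc $\varphi\to\neg\psi$. The mirror of its remaining part shows that $\psi\in T$, contradicting admissibility. So $Z$ is a cut.

Finally, take an arc $\varphi\to\sigma\varphi$ of $Z$ and the fact $\psi$ found above. There is a path
$$s\leadsto\varphi\to\sigma\varphi\to\neg\psi\leadsto t$$
whose first part lies in $T$ and whose last part lies in the mirror of $T$. It uses no other arc of $Z$. The mirror path does the same for the mirror arc. So $Z$ is minimal. ∎

By Claim 3.8 and the minimality of $S$, every constraint of $S$ owns an arc of $Z$.

The arc $(x,P)\to\sigma(x,P)$ with $\sigma=(c,i,j)$ has *type* $(i,j,P)^+$. Its mirror has type $(i,j,P)^-$. Given the relation and lists of a constraint $c$, call two types *opposed* in either of these cases:

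- they are $(i,j,P)^+$ and $(i,j,P)^-$;
- they are $(i,j,P)^+$ and $(i',j',P')^+$, and no tuple of $c$ in $J|L$ has its $i$-th entry in $P$ and its $i'$-th entry in $P'$.

**Lemma 3.10.**

1. *If a constraint $f\notin S$ owns two arcs of opposed types, then their tails are not both reachable from $s$ in $G-Z$.*
2. *For $c\in S$, the types of the arcs of $Z$ owned by $c$ form a connected graph under opposition.*

*Proof.* For part 1, note that the unnegated vertices reachable from $s$ in $G-Z$ are exactly the facts of $T$.

Suppose that the tails are $\varphi$ and $\neg\sigma\varphi$, and that both are reachable. Then $\sigma\varphi\in T$, since $f\notin S$. By the mirror symmetry, $\sigma\varphi$ also reaches $t$ in $G-Z$, which is impossible.

In the other case, both tails would be facts of $T$. If $i=i'$, they conflict by subdirectness. If $i\ne i'$, the step $(f,i,i')$ maps the first to a fact of $T$ that conflicts with the second.

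For part 2, each negative type is opposed to its positive version, so it suffices to connect the positive types. Let $(i,j,P)^+$ be one of them. By Lemma 3.9, $T$ contains a fact on the $j$-th variable whose set $Q$ misses the image of $P$. The image of $Q$ under $(c,j,i)$ then misses $P$, so it is not in $T$. Hence $(j,i,Q)^+$ is also a type of an arc of $Z$ owned by $c$, and it is opposed to $(i,j,P)^+$. Call it a *partner* of that type.

Now take two positive types and a partner of each. Their four tails lie in $T$. By Lemma 3.5, some tuple in the product of the lists satisfies all four facts. Thus conditions 1 and 2 of Lemma 3.6 hold, and condition 3 must fail. So a member of the first pair is opposed to a member of the second. ∎

### 3.3 Finding the Cut

*Proof of Theorem 3.1.* The case $S=\varnothing$ is checked in polynomial time. Otherwise, guess $|S|$ and write $S=\{c_1,\dots,c_\kappa\}$.

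Color the constraints randomly with $\kappa$ colors, and apply Theorem 3.2 to $G$. With probability at least $1/f(k)$, for a computable function $f$, each $c_h$ receives color $h$ and the augmentation succeeds for $Z$. Assume this happens. Then the flow has $|Z|$ paths, and each contains exactly one arc of $Z$.

For each $h$, guess the relation and lists of $c_h$, the types of its arcs in $Z$, and the flow path containing each of these arcs. The number of guesses is bounded in terms of $k$. A *candidate* for $h$ is a constraint of color $h$ that has this relation and these lists, and that owns an arc of each guessed type on the corresponding path. Each type orders the candidates by the positions of their arcs on its path.

*Making the orders agree.* Simultaneously discard every candidate that is preceded by one and the same candidate in the orders of two opposed types. The constraint $c_h$ survives. Indeed, any other candidate lies outside $S$. If it preceded $c_h$ in both orders, its two tails would be reachable from $s$ in $(G+A)-Z$, and hence in $G-Z$. This contradicts Lemma 3.10(1).

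On the surviving candidates, opposed types give reverse orders. By Lemma 3.10(2), all the orders for $h$ are now equal to one linear order or to its reverse.

*Expressing the cut condition.* Choosing a candidate for each $h$ selects one arc on every flow path. Consider this condition on the residual graph of the flow:

$(*)$ There is no path from $s$ or a selected tail to $t$ or a selected head.

The minimum cut $Z$ satisfies $(*)$. Conversely, suppose $(*)$ holds. The set residually reachable from $s$ and the selected tails is then the source side of a minimum cut. This cut has one arc on each flow path and contains all the selected arcs, so it equals the selected set. By Claim 3.8, the chosen candidates form a deletion set.

The parts of $(*)$ that involve $s$ or $t$ only exclude individual candidates, which we discard. Next, suppose that the tail of a candidate arc $e$ residually reaches the head of a candidate arc $e'$. Flow arcs can be traversed backwards. So the same holds for every tail at or after $e$ on its path, and every head at or before $e'$ on its path. The rest of $(*)$ is therefore a conjunction of clauses of the form

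> the choice on the path of $e$ is before $e$, or the choice on the path of $e'$ is after $e'$.

Since the orders agree up to reversal, each half of such a clause compares one chosen candidate with a threshold.

*Solving the threshold problem.* List the candidates for $h$ in order as $f_1,\dots,f_n$. Introduce Boolean variables $y_0,\dots,y_n$, with crisp constraints $y_0=1$, $y_n=0$ and $y_p\to y_{p-1}$. Add soft constraints $y_{p-1}\to y_p$ with the weight of $f_p$. Exactly one of these is violated, and it specifies the chosen candidate.

Each threshold comparison is now a literal, so the clauses above become crisp 2-clauses. Theorem 3.3 solves the resulting Weighted Almost 2-SAT instance with bounds $\kappa$ and $W$. Repeating the whole procedure $O(f(k))$ times gives constant success probability. ∎

## 4 FPT Algorithm for Languages without Crosses and Gaps

This section proves Theorem 2.6. Throughout, $\Gamma$ is pointed and has neither a cross nor a gap.

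We may assume that $\Gamma$ is closed under projections. Adding them does not change the invariant relations, and a cross of a projection of $R$ is a cross of $R$ once dummy coordinates are added to $E$.

The word *bounded* means bounded by a computable function of $k$, for fixed $\Gamma$. We prove the following three statements together, by induction on the list size.

**Theorem 4.1.** *For every $d\le|D|$, the following tasks can be performed in FPT time on instances $(I,B)$ whose lists have size at most $d$.*

- ***Solve($d$).** Solve Weighted MinCSP with the crisp lists $B$.*
- ***Cover($d$).** Given $F_0$ with $|F_0|\le k+1$ such that $(I-F_0,B)$ has a solution, output a bounded set $F\supseteq F_0$ of constraints and a bounded set $N$ of variables with this property. If $|S|\le k$ and some solution of $I-S$ respects $B$ on $N$, then some solution of $I-S$ respects the lists $L(I-F,B)$ everywhere.*
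- ***Witness($d$).** Given that $(I,B)$ has no deletion set of size at most $k$, output a bounded set $N$ of variables with this property. If $|S|\le k$, then no solution of $I-S$ respects $B$ on $N$.*

Cover is the covering theorem mentioned in the introduction. Its hypothesis only requires the lists to be respected on $N$, and the induction depends on this. We amplify the randomized subroutines so that, with high probability, all calls to them are correct.

### 4.1 Preliminaries

In this section, steps and walks ignore the lists. The absence of gaps makes this possible. Like Lemma 3.7, the next lemma allows arbitrary invariant relations.

**Lemma 4.2.** *Let $(J,\Lambda)$ be subdirect, and let $\pi:U\to D$ respect $\Lambda$. Suppose that every walk of $J$ from $u\in U$ to $v\in U$ with no internal variable in $U$ contains $(\pi(u),\pi(v))$. Then $\pi$ extends to a solution of $(J,\Lambda)$.*

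*Proof.* Walks can be split at pinned variables. So by Lemma 3.7, it suffices to show that each nonempty walk as in the statement still contains $(\pi(u),\pi(v))$ when it is read in $J|\Lambda$.

Let $\mathcal R$ consist of all sequences of tuples, one from the constraint of each step, in which consecutive tuples agree on the coordinates through which the walk passes. This is an invariant relation, and each of its coordinates corresponds to a variable of $J$. Every solution of $(J,\Lambda)$ gives an element of $\mathcal R$. By hypothesis, some element has start value $\pi(u)$ and end value $\pi(v)$.

We restrict the coordinates of $\mathcal R$ to their lists one at a time, keeping an element with these start and end values. The elements given by solutions of $(J,\Lambda)$ are never lost.

Consider the next coordinate, which corresponds to a variable $y$. Let $P$ be its set of values among the current elements that start with $\pi(u)$. Let $P'$ be its set of values among those that end with $\pi(v)$. By subdirectness, $P$ and $P'$ are sections over $\Lambda_y$, and both meet $\Lambda_y$. They also meet each other.

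Since there is no gap, some $b\in\Lambda_y$ lies in both. By Theorem 2.1, some current element has start value $\pi(u)$, end value $\pi(v)$, and value $b$ at this coordinate. ∎

For Sections 4.1 and 4.2, fix a bounded set $F\supseteq F_0$. Write
$$J=I-F,\qquad L=L(J,B),\qquad U=V(F).$$
Fix also a set $S$ with $|S|\le k$ and a solution $\beta$ of $I-S$, which need not respect $B$. Let $\pi=\beta|_U$.

Call $(x,P)$ *forced* if $P=p(\pi(u))$ for a walk $p$ of $J-S$ from some $u\in U$ to $x$. In that case $\beta(x)\in P$. Call $x$ *displaced* if some forced pair $(x,P)$ has $P\cap L_x=\varnothing$. The next lemma says that only displaced variables need values outside $L$.

**Lemma 4.3.** *There is a solution $\beta'$ of $I-S$ such that $\beta'(y)\in\langle L_y\cup\{\beta(y)\}\rangle$ for every $y$, and $\beta'(x)\in L_x$ for every $x$ that is not displaced.*

*Proof.* Consider the solutions $\beta'$ of $J-S$ that extend $\pi$ and satisfy the first requirement. They include $\beta$. They all solve $I-S$, because they agree with $\beta$ on $V(F)$. Choose one that minimizes $\sum_y|\Lambda_y|$, where $\Lambda_y=\langle L_y\cup\{\beta'(y)\}\rangle$.

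The instance $(J-S,\Lambda)$ is subdirect, since each listed value is attained by applying a polymorphism to $\beta'$ and solutions of $(J,B)$.

Suppose that $x$ is not displaced and $\beta'(x)\notin L_x$. The empty walk shows that $x\notin U$. The sets forced at $x$ are sections over $L_x$, they contain $\beta'(x)$, and each meets $L_x$. Since there is no gap, any two of them meet inside $L_x$. Lemma 3.5 gives a value $b\in L_x$ in all of them.

Apply Lemma 4.2 to $(J-S,\Lambda)$ with the pins $\pi$ and $x=b$. Walks between variables of $U$ satisfy its hypothesis because of $\beta'$. Walks between $U$ and $x$ satisfy it by the choice of $b$. Walks from $x$ to itself satisfy it because $b\in L_x$. The resulting solution respects $\Lambda$ and has its value at $x$ in $L_x$, which contradicts minimality. ∎

### 4.2 Enlarging the Lists of Displaced Variables

Fix a solution $\gamma$ of $(J,B)$. Define a digraph $H$ as follows. Its vertices are the pairs $(x,P)$ such that $\gamma(x)\notin P$ and $P=p(\pi(u))$ for a walk $p$ of $J$ from some $u\in U$ to $x$. For each step $\sigma=(c,i,j)$ from $x$ to $y$, there is an arc $(x,P)\to(y,\sigma(P))$, owned by $c$, whenever both pairs are vertices.

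If a set contains $\gamma(x)$, then its image under a step from $x$ to $y$ contains $\gamma(y)$. We use this observation twice below.

Let $\Sigma$ be a set of vertices of $H$. Let $\partial\Sigma$ be the set of constraints that own an arc leaving $\Sigma$, and let $Y$ be the set of variables occurring in $\Sigma$. Define an instance $J_\Sigma$ on $Y$ by projecting each constraint of $J-\partial\Sigma$ onto its coordinates with variables in $Y$. Constraints with no such coordinate are dropped. Give $J_\Sigma$ the lists
$$B^\Sigma_y=B_y\cap\bigcap_{(y,P)\in\Sigma}P .$$
These lists omit $\gamma(y)$, so they have size at most $d-1$. We identify each projected constraint with its original.

**Lemma 4.4.** *Suppose that $(J_\Sigma-F',B^\Sigma)$ has a solution. Then, for every $(x,P)\in\Sigma$, the set $P$ meets $L(J-\partial\Sigma-F',B)_x$.*

*Proof.* Let $\delta$ be the solution, and write $P=p(\pi(u))$. Form an instance $J'$ from $J-\partial\Sigma-F'$ by replacing every occurrence of a variable outside $Y$ with a fresh copy. Add one more variable $u'$ and the constraint $p(u',x)$.

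The assignment $\gamma$ gives a solution of $J'$, with $u'=\gamma(u)$. The assignment $\delta$ also extends to a solution of $J'$, with $u'=\pi(u)$. Put $\Lambda_v=\langle\{\gamma(v),\delta(v)\}\rangle$ for every variable $v$ of $J'$. Then $(J',\Lambda)$ is subdirect.

Pin $u'$ to $\pi(u)$, and pin each copy of a variable $z$ to $\gamma(z)$. We check the hypothesis of Lemma 4.2. It holds for walks between copies because of $\gamma$, and for walks from $u'$ to itself because of $\delta$.

A walk from $u'$ to a copy of $z$, with no pinned internal variable, first produces the set $P$ at $x$. It then uses steps of $J-\partial\Sigma$. By induction along the walk, each set produced either gives a vertex of $\Sigma$ or contains the value of $\gamma$. Since $z\notin Y$, the final set contains $\gamma(z)$.

So the pins extend to a solution of $(J',\Lambda)$. Merging the copies, and using $\gamma$ outside $Y$, gives a solution of $J-\partial\Sigma-F'$ whose value at $x$ lies in $P$. It respects $B$, because $\Lambda_y\subseteq B_y$ for $y\in Y$. ∎

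**Lemma 4.5.** *Assume Solve($d-1$) and Witness($d-1$). From $(I,B)$ and $F$, one can compute in FPT time bounded sets $F^+\supseteq F$ and $N$ with the following property. For every choice of $S$ and $\beta$ such that $\beta$ respects $B$ on $N$, each displaced variable $x$ has $L(I-F^+,B)_x\supsetneq L_x$.*

*Proof.* For each possible $\pi:U\to D$, we run the branching procedure below on $H$. The set $F^+$ consists of $F$ and all constraints recorded in any branch. The set $N$ consists of all recorded variables.

The procedure maintains disjoint sets of sources and sinks. Initially, the sources are the vertices of the form $(u,\{\pi(u)\})$, and there are no sinks.

Compute a maximum family of arc-disjoint paths from the sources to the sinks. Stop if it has more than $\lambda=kr^22^{|D|}$ paths. Otherwise, let $\Sigma_0$ be the set reachable from the sources in the residual graph. For a vertex $v$, let $\Sigma(v)$ be the set residually reachable from the sources and $v$. Any residually closed set that contains the sources and no sink has exactly one outgoing arc on each flow path, and no other outgoing arc.

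Call a set $\Sigma$ *good* if it contains no sink and $(J_\Sigma,B^\Sigma)$ has a deletion set of size at most $k$. We test this with Solve($d-1$). There are two cases.

- **$\Sigma_0$ is not good.** It contains no sink, so we can run Witness($d-1$) on $(J_{\Sigma_0},B^{\Sigma_0})$. Record the returned variables. Branch over all non-source vertices of $\Sigma_0$ on these variables, making the chosen vertex a sink.
- **$\Sigma_0$ is good.** On the $i$-th flow path, let $v_i$ be the last vertex for which $\Sigma(v_i)$ is good. It exists because the path starts at a source. For each of the good sets $\Sigma_0,\Sigma(v_1),\Sigma(v_2),\dots$, record $\partial\Sigma$ and the deletion set found for it. Let $\Sigma^*$ be the union of these sets. Branch over all arcs leaving $\Sigma^*$ whose head is not a sink, making the head a source.

*The search tree is bounded.* In the first case, the flow increases. In the second case, the new source $v$ lies on some flow path $i$. It comes after $v_i$, since all earlier vertices of that path lie in $\Sigma(v_i)$. So $\Sigma(v)$ is not good. Either it contains a sink, and the flow increases, or it becomes the new $\Sigma_0$, and the first case occurs next. The depth is thus at most $2\lambda+2$. Each node has boundedly many children and records bounded sets.

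*Correctness.* Consider the run with $\pi=\beta|_U$. Call a vertex $(y,P)$ *true* if $\beta(y)\in P$, and *false* otherwise. Every arc from a true vertex to a false one is owned by $S$, so there are at most $\lambda$ such arcs. We follow a branch on which all sources are true and all sinks are false. The bound on the flow never stops such a branch.

In the first case, $\beta$ restricts to a solution of $J_{\Sigma_0}-S$. So it violates $B^{\Sigma_0}$ at some recorded variable $y$. As $\beta(y)\in B_y$, some vertex $(y,P)\in\Sigma_0$ is false. We follow the branch that makes it a sink.

In the second case, suppose that some forced vertex lies outside $\Sigma^*$. Every forced vertex is reachable from an initial source through forced vertices. Hence some arc leaving $\Sigma^*$ has a forced head, which is true. We follow the branch that makes it a source.

The tree is finite, so we reach a node in the second case at which $\Sigma^*$ contains every forced vertex.

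Now let $x$ be displaced, as shown by the forced pair $(x,P)$. Since $\gamma(x)\in L_x$, this pair is a vertex of $H$. It therefore lies in one of the good sets at that node. By Lemma 4.4, $P$ meets $L(I-F^+,B)_x$. This list contains $L_x$, and $P$ misses $L_x$, so the list has strictly grown. ∎

### 4.3 From General Instances to Subdirect Instances

*Proof of Theorem 4.1.* If a list is empty, Solve rejects and Witness returns that variable. Instances without variables are trivial. This covers $d=0$. Now let $d\ge1$, and assume that all lists are nonempty.

*Cover($d$).* Apply Lemma 4.5 $d$ times to obtain $F_0\subseteq F_1\subseteq\dots\subseteq F_d$. Output $F_d$ and the union $N$ of the returned variable sets. Write $L^i=L(I-F_i,B)$.

Let $\beta_0$ be a solution of $I-S$ that respects $B$ on $N$. Obtain $\beta_{i+1}$ by applying Lemma 4.3 to $F_i$ and $\beta_i$. Every $\beta_i$ respects $B$ on $N$, because $B_y$ is invariant and contains $L^i_y$.

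Let $X_i$ be the set of displaced variables for $F_i$ and $\beta_i$. If $x\in X_{i+1}$, then $\beta_{i+1}(x)$ lies outside $L^{i+1}_x$, and hence outside $L^i_x$. By Lemma 4.3, $x\in X_i$. Thus $X_0\supseteq X_1\supseteq\cdots$.

By Lemma 4.5, a variable $x\in X_{d-1}$ would satisfy
$$\varnothing\ne L^0_x\subsetneq L^1_x\subsetneq\dots\subsetneq L^d_x\subseteq B_x,$$
which contradicts $|B_x|\le d$. So $X_{d-1}$ is empty. Hence $\beta_d$ respects $L^{d-1}$, and therefore $L^d$.

*Solve($d$).* Suppose first that a set $F_0$ as in Cover is known. Compute $F$ by Cover($d$), and put $L=L(I-F,B)$. The instance $(I-F,L)$ is subdirect.

Try every assignment $\pi$ to $V(F)$ that respects $L$. Delete the constraints of $F$ that it violates, and apply Theorem 3.1 with the remaining budgets. Any set found is a valid deletion set. By the guarantee of Cover, one is found whenever one exists.

We obtain $F_0$ by iterative compression. Add the constraints one at a time, ignoring the weights. A deletion set for the previous instance, together with the new constraint, serves as $F_0$ for the next one. If some stage has no deletion set of size at most $k$, reject.

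*Witness($d$).* Run the same compression until the first subinstance $I'$ that has no deletion set of size at most $k$. We have a set $F_0$ for $I'$. Return the set $N$ computed by Cover($d$) on $(I',B)$. A solution of $I-S$ that respects $B$ on $N$ would then give a solution of $(I'-S,B)$, which is impossible.

Each level of the induction makes FPT many calls to the previous level, and there are at most $|D|$ levels. So the total running time is FPT. ∎

*Proof of Theorem 2.6.* Run Solve($|D|$) with every list equal to $D$. ∎

## 5 Hardness Proof for Languages with a Cross

We reduce from the following problem.

> **Problem:** Multicolored Biclique
>
> **Input:** A bipartite graph with left classes $V_1,\dots,V_\kappa$ and right classes $V'_1,\dots,V'_\kappa$.
>
> **Parameter:** $\kappa$
>
> **Output:** One vertex from each class such that all chosen left–right pairs are adjacent, or a report that there is no such choice.

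It is W[1]-hard by a reduction from Multicolored Clique (see [7]). Take two copies of each class. Between $V_i$ and $V'_i$, join the two copies of each vertex. Between $V_i$ and $V'_j$ for $i\neq j$, copy the original edges.

*Proof of Theorem 2.7.* Let $R,E,a,b$ form a cross. Put
$$u=(a_1,b_2),\qquad v=(b_1,a_2),\qquad K=\langle\{u,v\}\rangle .$$
By (C1), $K$ is contained in the invariant relation of all pairs $(z_1,z_2)$ that occur in $E$ with some $t\in R$. By (C3), $(a_1,a_2)\notin K$. In particular, $a_1\ne b_1$ and $a_2\ne b_2$. Define $u',v',K'$ in the same way from coordinates 3 and 4.

**The common construction.** Order each vertex class. We build a gadget for each pair $(i,j)$. Let $n=n_{ij}$ be the number of edges between $V_i$ and $V'_j$, and assume $n\ge1$. Number these edges twice: by *left positions* $1,\dots,n$, sorted by left endpoint, and by *right positions* $1,\dots,n$, sorted by right endpoint.

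- The *left chain* consists of variable pairs $(X_p,Y_p)$ for $0\le p\le n$. Each pair is crisply restricted to $K$. Pair $0$ is fixed to $u$, and pair $n$ is fixed to $v$.
- The *right chain* consists of pairs $(X'_q,Y'_q)$, defined in the same way from $K',u',v'$.
- An edge $e$ with left position $p$ and right position $q$ gets a tuple $t_e$ of fresh variables, a soft constraint $R(t_e)$, and the crisp constraint $E(t_e,X_{p-1},Y_p,X'_{q-1},Y'_q)$.

For $w\in V_i$, the *boundary pair* of $w$ in gadget $(i,j)$ is the left pair whose index is the number of edges in that gadget with left endpoint at most $w$. Identify the boundary pairs of $w$ over all $j$. Do the same on the right.

Suppose that a biclique exists, and select its edge in each gadget. If this edge has left position $p$, assign $u$ to the left pairs of index less than $p$, and $v$ to the others. Treat the right chain in the same way. This respects the identifications.

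For a selected edge, the last four arguments of $E$ equal $a$. For any other edge, they form one of the four patterns in (C1). By (C1) and (C2), we can satisfy all crisp constraints and violate $R(t_e)$ only for the $\kappa^2$ selected edges.

**The weighted case.** Give each constraint $R(t_e)$ weight 1, and let $\Omega=\kappa^2+1$. In every chain, for $1\le p\le n$, add the soft constraints
$$X_{p-1}=X_p\ \text{ of weight }\Omega(n+1-p),\qquad Y_{p-1}=Y_p\ \text{ of weight }\Omega p .$$
Set $k=5\kappa^2$ and $W=\kappa^2+\sum_{i,j}2\Omega(n_{ij}+1)$. The assignment above meets both bounds.

Conversely, take an assignment that meets both bounds, and consider a left chain. The ends of the $X$-sequence differ, and so do those of the $Y$-sequence. Let $x$ be the first position of a violated $X$-equality, and let $y$ be the last position of a violated $Y$-equality. If $y<x$, then $(X_y,Y_y)=(a_1,a_2)\notin K$. So $x\le y$.

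The violated equalities of this chain therefore weigh at least $\Omega(n+1)$. They weigh exactly this much only if $x=y$ and no other equality of the chain is violated. The same holds for right chains. Any excess would be at least $\Omega>\kappa^2$, so no chain has one.

Thus each left chain switches from $u$ to $v$ at a single position, and similarly on the right. By (C3), the edge at that position violates its $R$-constraint. The remaining budget is $\kappa^2$, so each gadget has exactly one such edge, and both of its chains switch there. Select this edge.

The boundary pair of $w\in V_i$ equals $v$ exactly when the selected left endpoint is at most $w$. Since boundary pairs are shared, all gadgets $(i,j)$ with the same $i$ select the same left endpoint. The same holds on the right. So the selected edges form a biclique.

**The unweighted Maltsev case.** Use only the common construction, with $k=\kappa^2$. We have already shown that a biclique gives a deletion set.

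For the converse, define a binary relation $\theta$ on $K$. Put $(x,y)\mathrel\theta(x',y')$ if $(t,x,y',z_3,z_4)\in E$ for some $t\in R$ and some $z_3,z_4$. This relation is invariant. It contains $(u,u)$ and $(v,v)$ by (C1), so it is reflexive on $K$. A reflexive relation preserved by a Maltsev operation is an equivalence relation. By (C3), $u$ and $v$ are inequivalent.

If $R(t_e)$ is satisfied and $e$ has left position $p$, then pairs $p-1$ and $p$ of the left chain are equivalent. So every gadget has a violated $R$-constraint, and by the budget it has exactly one. The left pairs before its position are equivalent to $u$, and the others are equivalent to $v$. The right chain behaves in the same way. The shared boundary pairs again force the selected edges to form a biclique. ∎

## 6 Case Distinction for the Three Classes

Let $\Gamma$ be pointed and have no cross. By Lemma 3.4, it has a majority polymorphism $m$. The following three lemmas prove Theorem 2.8.

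**Lemma 6.1.** *If $\Gamma$ has a Maltsev polymorphism $\mu$, then it has no gap.*

*Proof.* For an invariant binary relation $\rho$, any two sets $\rho(a)$ and $\rho(b)$ are equal or disjoint. Indeed, applying $\mu$ to $(a,y),(a,x),(b,x)\in\rho$ gives $(b,y)\in\rho$.

Suppose that $B$, $P=\rho(a)$ and $P'=\rho'(a')$ form a gap. Choose $p\in P\cap B$, $p'\in P'\cap B$ and $q\in P\cap P'$. Then $p\notin P'$ and $p'\notin P$. Choose $b,b'$ with $p'\in\rho(b)$ and $p\in\rho'(b')$. The set $Q=\rho(b)$ is disjoint from $P$, and $Q'=\rho'(b')$ is disjoint from $P'$.

Let $q'=\mu(p,q,p')$. Applying $\mu$ to $(a,p),(a,q),(b,p')$ gives $q'\in Q$. Applying it to $(b',p),(a',q),(a',p')$ gives $q'\in Q'$.

Apply Lemma 3.6 to the equality relation. Take both lists to be the intersection of the second projections of $\rho$ and $\rho'$. Place $P_1=P$ and $P_3=P'$ on the first coordinate, and $P_2=Q$ and $P_4=Q'$ on the second. The tuple $(q,q')$ gives condition 1. Disjointness gives condition 2. The constant tuples on $q,p,p',q'$ give condition 3. This is a contradiction. ∎

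**Lemma 6.2.** *If $\Gamma$ is obtained by adding the constants to a reflexive or transitive language $\Gamma_0$, then it has no gap.*

*Proof.* A nonempty invariant set $C\subseteq D$ is the set of values of some variable $x$ in the solutions of a $\Gamma_0$-instance with pins $\pi$. Without the pins, every variable takes every value. In the reflexive case this is shown by the constant assignments, and in the transitive case by applying automorphisms to a solution.

For each pinned variable $u$, the values of $x$ in the solutions with the single pin $u=\pi(u)$ therefore form a section over $D$. By Theorem 2.1, $C$ is the intersection of these sections.

Now let three invariant sets intersect pairwise. Then all the sections that define them intersect pairwise. By Lemma 3.5, the three sets have a common element. So there is no gap. ∎

**Lemma 6.3.** *If $|D|\le3$ and $\Gamma$ has a gap, then Weighted MinCSP($\Gamma$) is FPT.*

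*Proof.* After renaming, the gap has $D=\{0,1,2\}$, $B=\{0,2\}$, $P=\{0,1\}$ and $P'=\{1,2\}$. Both $P$ and $P'$ contain $1$, so they are sections over all of $D$. The sets $\{0\}$ and $\{2\}$ are sections over $D$ as well, through equality. By the observation in the proof of Lemma 3.5, $m$ maps every triple of distinct elements into $P\cap P'=\{1\}$. Hence $m$ is the median for the order $0<1<2$.

Encode each variable $x$ by the two bits $[x\ge1]$ and $[x\ge2]$. Their literals express membership in the four sections above. The median acts on these bits as Boolean majority. So each encoded constraint is the conjunction of all clauses of length at most two that it implies.

For each constraint $c$, choose a tuple $M_c$ over $D$ uniformly at random. Make the implied clauses that $M_c$ satisfies crisp. These include the clauses ensuring that the bits encode elements of $D$. Combine the remaining implied clauses into one soft constraint with the weight of $c$.

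A deletion set for the Boolean instance is a deletion set for the original instance. Conversely, take an assignment that violates at most $k$ original constraints. With probability at least $3^{-rk}$, each of them has $M_c$ equal to the tuple assigned to it. The encoded assignment then satisfies all crisp clauses and violates only the corresponding soft constraints.

It remains to check the Gaifman graphs of the soft constraints. Each clause of such a constraint forbids one literal, or a pair of literals, true under $M_c$. A bit whose literal is forbidden on its own is adjacent to all other bits, so it lies in no induced $2K_2$. Two other bits are adjacent exactly when no tuple of $c$ agrees with $M_c$ on both.

An induced $2K_2$ would therefore satisfy all three conditions of Lemma 3.6, with every list equal to $D$ and with $M_c$ giving condition 1. So there is none, and Theorem 3.3 applies. ∎
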